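\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\RM}{\mathrm{RM}}

\title{Reed--Muller Codes Achieve Capacity on the Binary Erasure
Channel by H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short and elementary proof that Reed--Muller codes of any
limiting rate $0<R<1$ achieve capacity on the binary erasure channel
under bit-MAP decoding. It has three steps: (i) below capacity, a
dimension count keeps the probability of failing to recover a bit away
from one, (ii) adding a variable to the code replaces this probability
by at most its square, by H\"older's inequality, and (iii) adding a
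variable barely changes the rate. No sharp threshold theorem, Area
Theorem, or Fourier analysis is needed. The same steps also give
vanishing block error probability, and they extend to binary
memoryless symmetric channels.
\end{abstract}

\begin{IEEEkeywords}
Reed--Muller codes, erasure channel, capacity, bit-MAP decoding,
Finner's inequality
\end{IEEEkeywords}

%----------------------------------------------------
\section{Introduction} \label{sec:intro}
%----------------------------------------------------

Reed--Muller (RM) codes \cite{Mul54,Ree54} date from 1954, but only in
2015 were they shown to achieve capacity on the binary erasure channel
(BEC) at constant rates. The proof, found by Kudekar, Mondelli,
\c{S}a\c{s}o\u{g}lu, and Urbanke \cite{KMSU15} and independently by
Kumar and Pfister \cite{KuP15}, combines the Area Theorem with the
sharp threshold theorem of Friedgut and Kalai \cite{FrK96}. Reeves and
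Pfister \cite{ReP24} later obtained vanishing bit error probability on
all binary memoryless symmetric (BMS) channels, using the fact that an
RM code restricts to shorter RM codes of nearly the same rate. Abbe
and Sandon \cite{AbS23} obtained vanishing block error probability by
starting from a weak estimate of one bit and boosting it over many
such restrictions.

The simplest proofs that we know are the camellia argument of Abbe and
Sandon \cite{AbS23b} and the two-look recursion of Pfister and Reeves
\cite{PfR25}. The former takes a majority vote over all subspaces of a
given dimension. The latter adds one variable at a time and combines
two hyperplanes at each step. Both must control the correlation
between decoders that see overlapping parts of the output, and both do
so through a Fourier (or Efron--Stein) expansion of the decoding
function.

In this paper, we keep the outline of these two proofs and dispense
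with the correlation analysis. A bit that cannot be recovered from the
whole space cannot be recovered from any hyperplane through it. Every
other position lies in fewer than half of these hyperplanes, and
H\"older's inequality, in the form given by Finner \cite{Fin92}, turns
this count directly into a squaring of the failure probability. The
inequality is classical. To our knowledge, its use for this problem is
new.

%----------------------------------------------------
\section{Main Result} \label{sec:main}
%----------------------------------------------------

For integers $n\ge1$ and $r\ge0$, the code $\RM(n,r)$ consists of the
functions $f:\F_2^n\to\F_2$ given by polynomials of degree at most
$r$. Its $N=2^n$ positions are the points of $\F_2^n$, and its rate is
\[
R(n,r)=2^{-n}\sum_{i=0}^{r}\binom{n}{i}.
\]
We allow $r>n$, in which case the rate is $1$. The channel
BEC$(\epsilon)$ erases each position independently with probability
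$\epsilon$, and its capacity is $1-\epsilon$. We prove the following
statement, which is \cite[Theorem~1]{KMSU15}.

\begin{theorem}[Capacity on the BEC]\label{the:main}
Suppose that $R(n,r_n)\to R\in(0,1)$ as $n\to\infty$, and let
$0\le\epsilon<1-R$ and $\delta>0$. Then, for all sufficiently large
$n$, bit-MAP decoding of $\RM(n,r_n)$ over the BEC$(\epsilon)$ has bit
error probability at most $\delta$.
\end{theorem}

An affine substitution does not raise the degree of a polynomial. We
use two consequences of this. First, $\RM(n,r)$ is invariant under
translations of $\F_2^n$. Second, if a hyperplane of $\F_2^{n+1}$
through $0$ is identified linearly with $\F_2^n$, then each codeword
of $\RM(n+1,r)$ restricts on it to a codeword of $\RM(n,r)$.

\begin{definition}[Hidden Position]\label{def:hidden}
Given the erasure pattern, a position $v$ is \emph{hidden} if some
$f\in\RM(n,r)$ has $f(v)=1$ and vanishes at every unerased position
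other than $v$. We call such an $f$ a \emph{witness} for $v$, and we
write $h(n,r)$ for the probability that $v$ is hidden.
\end{definition}

By translation invariance, $h(n,r)$ does not depend on $v$. (As a
function of $\epsilon$, it is the EXIT function of the code.) If $v$
is not hidden, then any two codewords that agree at the unerased
positions also agree at $v$, since otherwise their difference would be
a witness. The bit-MAP decoder then recovers bit $v$. Hence the bit
error probability is at most $h(n,r)$.

We begin by showing that $h(n,r)$ stays away from $1$ below capacity.
This is a linear-algebra version of the base case in \cite{AbS23}.

\begin{lemma}[Weak Bound]\label{lem:weak}
$(1-\epsilon)\,h(n,r)\le R(n,r)$.
\end{lemma}
\begin{IEEEproof}
Let $A$ be the set of positions that are both unerased and hidden, and
pick a witness $f_v$ for each $v\in A$. Since $f_v$ equals $1$ at $v$
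and $0$ on the rest of $A$, these codewords are linearly independent.
Thus $|A|\le N R(n,r)$. Whether $v$ is hidden depends only on the
erasures at the other positions, so $\E|A|=N(1-\epsilon)\,h(n,r)$.
\end{IEEEproof}

The next lemma is a special case of Finner's inequality \cite{Fin92}.
Its versions for events go back to Loomis and Whitney \cite{LoW49} and
to Shearer \cite{CGFS86}; see also \cite{GLSS15}. We include the
standard proof.

\begin{lemma}[H\"older's Inequality, Iterated]\label{lem:finner}
Let $(\xi_v)_{v\in V}$ be finitely many independent random variables,
each taking finitely many values. Let $V_1,\dotsc,V_M$ be subsets of
$V$ such that every $v\in V$ lies in exactly $d\ge1$ of them. If
$g_j\ge0$ is a function of $(\xi_v)_{v\in V_j}$ for each $j$, then
\[
\E\prod_{j=1}^M g_j^{1/d}\le\prod_{j=1}^M(\E g_j)^{1/d}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\E_v$ denote the average over $\xi_v$ with the other variables
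fixed. Apply H\"older's inequality to the $d$ factors with $v\in V_j$.
The remaining factors do not depend on $\xi_v$, so
\[
\E_v\prod_{j=1}^M g_j^{1/d}\le\prod_{j=1}^M(\E_v g_j)^{1/d}.
\]
The functions $\E_v g_j$ again satisfy the hypothesis. Repeating this
for each $v\in V$ in turn gives the claim.
\end{IEEEproof}

We now come to the key step.

\begin{lemma}[Adding a Variable Squares $h$]\label{lem:square}
$h(n+1,r)\le h(n,r)^2$.
\end{lemma}
\begin{IEEEproof}
Put $d=2^n-1$. The space $\F_2^{n+1}$ has $2d+1$ hyperplanes through
$0$, namely the sets $\{v: a\cdot v=0\}$ with $a\ne0$, and each
nonzero point lies in exactly $d$ of them. For each such hyperplane
$S$, let $g_S$ be the indicator that $0$ is hidden for the copy of
$\RM(n,r)$ on $S$. Then $g_S$ depends only on the erasures in
$S\setminus\{0\}$, and $\E g_S=h(n,r)$.

A witness for $0$ in $\RM(n+1,r)$ restricts to a witness on every $S$.
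So if $0$ is hidden for $\RM(n+1,r)$, then all $g_S$ equal $1$.
Lemma~\ref{lem:finner}, applied to the erasure indicators of the
nonzero points, gives
\[
h(n+1,r)\le\E\prod_S g_S^{1/d}\le h(n,r)^{(2d+1)/d}\le h(n,r)^2.
\]
\end{IEEEproof}

It remains to check that a few variables make little difference to the
rate. This estimate is well known; see \cite[Lemma~8]{ReP24}.

\begin{lemma}[The Rate Changes Slowly]\label{lem:rate}
For $0\le k<n$,
\[
R(n-k,r)\le R(n,r)+\frac{k}{2\sqrt{n-k}}.
\]
\end{lemma}
\begin{IEEEproof}
Pascal's rule and the bound $\binom{m}{r}\le2^m/\sqrt m$ give
\[
R(m,r)-R(m+1,r)=2^{-m-1}\binom{m}{r}\le\frac1{2\sqrt m}.
\]
Sum this over $n-k\le m<n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{the:main}]
Fix $\rho$ with $R/(1-\epsilon)<\rho<1$, and fix $k$ with
$\rho^{2^k}\le\delta$. By Lemma~\ref{lem:rate}, we have
$R(n-k,r_n)\le\rho(1-\epsilon)$ for all large $n$, and then
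$h(n-k,r_n)\le\rho$ by Lemma~\ref{lem:weak}. Applying
Lemma~\ref{lem:square} $k$ times, we conclude that
\[
h(n,r_n)\le h(n-k,r_n)^{2^k}\le\rho^{2^k}\le\delta.
\]
\end{IEEEproof}

%----------------------------------------------------
\section{Generalizations and Discussion} \label{sec:general}
%----------------------------------------------------

The proof of Theorem~\ref{the:main} is complete, and nothing below is
needed for it. We record two extensions that cost little extra work.

The first is to block error probability. Suppose that $\RM(n,r)$ has
rate $\Delta>0$ below capacity, and take
$k=\lfloor\Delta\sqrt n/2\rfloor$. Since $k\le n/2$,
Lemma~\ref{lem:rate} gives
\begin{equation}\label{eq:gap}
R(n-k,r)\le R(n,r)+\Delta/2.
\end{equation}
Hence $h(n-k,r)\le1-\Delta/2$ by Lemma~\ref{lem:weak}, and
Lemma~\ref{lem:square} yields
\[
h(n,r)\le(1-\Delta/2)^{2^k}
\le\exp\Bigl(-\frac{\Delta}{4}\,2^{\Delta\sqrt n/2}\Bigr).
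\]
For fixed $\Delta$ this is $o(2^{-n})$, so the block error probability
vanishes by a union bound over the positions. The proof of this fact
in \cite{KKMPSU17} relies on the Bourgain--Kalai theorem.

The second extension is to other channels. Let $W$ be a BMS channel
with a finite output alphabet, so that $W(\sigma(y)|0)=W(y|1)$ for some
involution $\sigma$ of the outputs. A bound of the following form,
$2^{-2^{\Omega(\sqrt n)}}$, was first proved by Abbe and Sandon
\cite{AbS23}, using several stages of boosting, a weight enumerator
bound, and list decoding. Here it suffices to replace $h$ by a
Bhattacharyya parameter.

\begin{theorem}[Capacity on BMS Channels]\label{the:bms}
Let $W$ have capacity $C$, and suppose that $\Delta=C-R(n,r)>0$. Then
the block error probability of $\RM(n,r)$ over $W$ under block-MAP
decoding is at most
\[
2^n\exp\Bigl(-\frac{\Delta^2}{16}\,2^{\Delta\sqrt n/2}\Bigr).
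\]
\end{theorem}

Let $X$ be a uniformly random codeword of $\RM(n,r)$, let $Y$ be the
channel output, and let $Y_{\sim v}$ be $Y$ with position $v$ removed.
The bit $X_0$ is uniform because the all-one word is a codeword. Write
$P_b$ for the law of $Y_{\sim0}$ given $X_0=b$, and set
\[
Z(n,r)=\sum_y\sqrt{P_0(y)P_1(y)}\le1.
\]
The next two lemmas take the place of Lemmas~\ref{lem:weak} and
\ref{lem:square}. The entropy argument in the first is essentially
that of \cite{AbS23,AbS23b}.

\begin{lemma}[Weak Bound for $Z$]\label{lem:weakZ}
If $R(n,r)\le C$, then $Z(n,r)^2\le1-(C-R(n,r))^2$.
\end{lemma}
\begin{IEEEproof}
By translation invariance and the chain rule,
\begin{align*}
N H(Y_0\mid Y_{\sim0})&=\sum_v H(Y_v\mid Y_{\sim v})\le H(Y)\\
&=I(X;Y)+H(Y\mid X)\\
&\le N R(n,r)+N H(Y_0\mid X_0).
\end{align*}
Since $H(Y_0)-H(Y_0\mid X_0)=C$, this gives
$I(Y_0;Y_{\sim0})\ge C-R(n,r)$. Data processing then gives
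$I(X_0;Y_{\sim0})\ge C-R(n,r)$. Finally, for any binary-input channel,
the mutual information $I$ under a uniform input and the Bhattacharyya
parameter $Z$ satisfy $I\le\sqrt{1-Z^2}$
\cite[Proposition~1]{Ari09}. Apply this to the channel from $X_0$ to
$Y_{\sim0}$.
\end{IEEEproof}

\begin{lemma}[Adding a Variable Squares $Z$]\label{lem:squareZ}
$Z(n+1,r)\le Z(n,r)^2$.
\end{lemma}
\begin{IEEEproof}
Both sides are continuous in $W$, and mixing $W$ with a uniform output
preserves its symmetry. We may therefore assume that all transition
probabilities are positive. For $\RM(n,r)$, put $L=P_1/P_0$ and
$Z=Z(n,r)$. We claim that every codeword $x$ satisfies
\begin{equation}\label{eq:sym}
\begin{aligned}
\E[L(Y_{\sim0})^{1/2}\mid X=x]&=Z\quad\text{if }x_0=0,\\
\E[L(Y_{\sim0})^{-1/2}\mid X=x]&=Z\quad\text{if }x_0=1.
\end{aligned}
\end{equation}
These identities hold by the definition of $Z$ if we condition only on
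$X_0$. So it is enough to show that the law of $L(Y_{\sim0})$ given
$X=x$ depends only on $x_0$. Let $c$ be a codeword with $c_0=0$.
Applying $\sigma$ at the positions where $c$ equals $1$ turns the
output law for the input $x$ into the output law for $x+c$. Since
adding $c$ permutes the codewords with a given value at $0$, this map
preserves $P_0$ and $P_1$, and hence $L$. Thus $L(Y_{\sim0})$ has the
same law under $x$ and under $x+c$, which proves the claim.

Now transmit a uniformly random codeword $X$ of $\RM(n+1,r)$. Let $d$
and the hyperplanes $S$ be as in Lemma~\ref{lem:square}. Let $L_S$ be
the value of $L$ on the outputs in $S\setminus\{0\}$, and define
\[
T=\prod_S L_S^{1/(2d)},
\]
which is a function of $Y_{\sim0}$. Given $X=x$, the outputs are
independent, and $x$ restricts on each $S$ to a codeword of
$\RM(n,r)$. Apply Lemma~\ref{lem:finner} with $g_S=L_S^{1/2}$ if
$x_0=0$, and with $g_S=L_S^{-1/2}$ if $x_0=1$. By \eqref{eq:sym},
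after averaging over $x$, both $\E[T\mid X_0=0]$ and
$\E[T^{-1}\mid X_0=1]$ are at most $Z^{(2d+1)/d}\le Z^2$. If $Q_b$
denotes the law of $Y_{\sim0}$ given $X_0=b$ for this longer code, the
Cauchy--Schwarz inequality gives
\begin{align*}
Z(n+1,r)&=\sum_y\sqrt{Q_0(y)T(y)}\,\sqrt{Q_1(y)/T(y)}\\
&\le\sqrt{\E[T\mid X_0=0]\;\E[T^{-1}\mid X_0=1]}\le Z^2.
\end{align*}
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{the:bms}]
Take $k=\lfloor\Delta\sqrt n/2\rfloor$. By \eqref{eq:gap} and
Lemma~\ref{lem:weakZ}, we have
$Z(n-k,r)\le\sqrt{1-\Delta^2/4}\le e^{-\Delta^2/8}$.
Lemma~\ref{lem:squareZ} then gives
\[
Z(n,r)\le\exp\Bigl(-\frac{\Delta^2}{8}\,2^k\Bigr)
\le\exp\Bigl(-\frac{\Delta^2}{16}\,2^{\Delta\sqrt n/2}\Bigr).
\]
The MAP estimate of $X_0$ from $Y_{\sim0}$ is wrong with probability
$\frac12\sum_y\min\{P_0(y),P_1(y)\}\le Z(n,r)$, and by translation
invariance the same holds at every position. Decoding the bits
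separately thus fails with probability at most $2^nZ(n,r)$, and the
block-MAP decoder does at least as well.
\end{IEEEproof}

In one respect the sharp threshold method remains more general. As
observed in \cite{KMSU15,KuP15}, on the BEC it applies to every
$2$-transitive linear code, including extended BCH codes. The argument
given here, like those of \cite{AbS23b,PfR25}, needs restrictions of
nearly the same rate, and it does not recover that extension. It would
be interesting to find an equally elementary proof that uses
$2$-transitivity alone.

\end{document}
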